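\documentclass[11pt]{amsart}
\usepackage{amsmath, amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rk}{\operatorname{rank}}

\swapnumbers
\theoremstyle{plain}
\newtheorem{lemm}{Lemma}[section]
\newtheorem{theom}[lemm]{Theorem}
\newtheorem{propo}[lemm]{Proposition}
\newtheorem{coro}[lemm]{Corollary}
\newtheorem*{thm2}{Theorem}
\theoremstyle{definition}
\newtheorem{blank}[lemm]{}

\begin{document}

\title{Steenrod's problem for the Chow ring of a classifying space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\ge5$ we determine all the polynomial algebras which are the mod $p$ Chow ring of the classifying space of a complex linear algebraic group. Each of them is the cohomology ring of a space, but three kinds of exotic polynomial cohomology rings never occur. A finite group with a polynomial Chow ring turns out to be made, at $p$, of an abelian group and of groups of Lie type. We also show that, when $p$ is large compared with the rank, the Chow ring of a finite group is detected on elementary abelian subgroups only if the Sylow subgroups are abelian.
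\end{abstract}

\maketitle

\section*{Introduction}

\begin{blank}
Let $G$ be a complex linear algebraic group, and let $CH^*BG$ be the mod $p$ Chow ring of its classifying space \cite{To1}. Guillot \cite{Gu} observed that this ring is frequently polynomial, and he used the Steenrod algebra to account for its good behaviour. Let us call $G$ \emph{local} if the restriction map to the elementary abelian $p$-subgroups
$$q_G: CH^*BG\to \varprojlim CH^*BE$$
is an isomorphism. Equivalently, $CH^*BG$ is $\mathfrak{Nil}$-closed as an even unstable module. Guillot proved that the symmetric groups are local, and so are most finite Chevalley groups over fields containing the $p$-th roots of unity. For the latter, locality takes the form
\begin{equation}\label{eq1} CH^*BG=(CH^*BT)^W, \end{equation}
with $T$ a maximal torus and $W$ the Weyl group, and the ring is polynomial. He suggested that locality might be common at odd primes.

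This paper is about the converse questions. Which polynomial algebras are Chow rings of classifying spaces? Which groups produce them? How common is locality?
\end{blank}

\begin{blank}\label{list}
For the cohomology of spaces, the first question is Steenrod's realization problem. It was solved at odd primes by Notbohm \cite{No}; see also Andersen and Grodal \cite{AG}. We recall the answer for $p\ge5$.

A \emph{pair} $(W,E)$ is a finite $\F_p$-vector space $E$ with a subgroup $W\subset GL(E)$. We write $S(E)$ for the symmetric algebra on the dual of $E$. Call a pair \emph{admissible} if it is a direct product of pairs of the following kinds, in the notation of Shephard and Todd:
\begin{enumerate}
\item the Weyl group of a connected reductive group with no $p$-torsion in its integral cohomology, acting on the $p$-torsion of a maximal torus;
\item a reflection group of order prime to $p$;
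\item the monomial group $G(m,r,n)$, where $m\ge3$ divides $p-1$, $r$ divides $m$, and $n\ge p$;
\item $G_{29}$ or $G_{31}$ for $p=5$, and $G_{34}$ for $p=7$.
\end{enumerate}
The finitely generated unstable polynomial algebras which are cohomology rings of spaces are exactly the rings $S(E)^W$ with $(W,E)$ admissible. Our main result solves the same problem for Chow rings.

\begin{thm2}
Let $p\ge5$. An unstable polynomial algebra is isomorphic to $CH^*BG$ for some complex linear algebraic group $G$ if and only if it is isomorphic to $S(E)^W$ for an admissible pair having none of the factors
\begin{equation}\label{excluded}
G(m,r,n)\ \ (r\ge3,\ n\ge p),\qquad G_{29}\ \ (p=5),\qquad G_{34}\ \ (p=7).
\end{equation}
\end{thm2}

In particular every polynomial Chow ring is the cohomology of a space. This restriction is invisible after localization. For instance, the localized Chow ring of Thompson's sporadic group at $p=5$ is the Dickson algebra $\F_5[x,y]^{GL_2(\F_5)}$. That algebra is polynomial, and by the theorem it is the Chow ring of no group.
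\end{blank}

\begin{blank}
The proof also describes the groups. At any odd prime, a group whose Chow ring is a normal domain is local, and if it is finite it satisfies (\ref{eq1}) for an abelian $p$-subgroup $T$ (see \ref{normal}). The Chevalley groups are then unavoidable. Dividing a finite group by a normal subgroup of order prime to $p$ does not change its Chow ring, and we prove in \ref{recognition}:

\begin{thm2}
Let $p\ge5$, and let $G$ be a finite group with no nontrivial normal subgroup of order prime to $p$. If $CH^*BG$ is polynomial, then $G$ has a subgroup $TK_1\cdots K_m$ of index prime to $p$, where $T$ is an abelian $p$-group and the $K_i$ are subnormal quasi-simple groups of Lie type in characteristics different from $p$.
\end{thm2}
\end{blank}

\begin{blank}
Particular groups of odd order are now known to have nilpotent elements in their Chow rings \cite[Chapter 13]{To3}. We show in \ref{large} that this is the rule at large primes.

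\begin{thm2}
Let $G$ be a finite group of $p$-rank $r$, with $p>2r+1$. The following are equivalent: $G$ is local; $CH^*BG$ is reduced; the Sylow $p$-subgroups of $G$ are abelian.
\end{thm2}
\end{blank}

\begin{blank}
The arguments rest on one feature of Chow rings. If a central subgroup of order $p$ is enlarged to a copy of $\Gm$, every Chow class extends to the larger group. Its restriction to $\Gm$ is an integer multiple of a power of the generator, and the $p$-adic valuation of this integer can force the class to be indecomposable. Applied to all centralizers, this shows that an element $w$ of order $p$ in the Weyl group satisfies $\rk(w-1)\ge p-2$, which is enough to lift $W$ to characteristic zero.

Enlarging the centre to a torus is a familiar device in group cohomology and in Totaro's book \cite{To3}. The coaction of a central subgroup is used as in Broto and Henn \cite{BH}. The passage to centralizers comes from Hemminger \cite{He} and from Dwyer and Wilkerson \cite{DW}. Chow rings of Chevalley groups were computed in \cite{Gu2}, \cite{Gu} and \cite{Br}. Broto and M{\o}ller \cite{BMo} and Ruiz \cite{Ru} showed that certain fusion systems with Weyl groups as in (\ref{excluded}) come from no finite group. That is the closest precedent for our non-existence statement, where however the fusion system is not known in advance.

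The classification of finite simple groups is used only in section 4. We do not solve the realization problem for $p=2$ or $3$.
\end{blank}

\begin{blank}{\bf Notations.}
The prime $p$ is odd. Groups are linear algebraic groups over $\C$. Since the unipotent radical does not affect the Chow ring, we assume that the identity component $G^0$ is reductive. Chow rings have $\F_p$ coefficients and are graded by codimension; degrees are doubled when they are regarded as unstable algebras. We write $A^*G$ for the Chow ring of $BG$ with coefficients in $\Z_{(p)}$. Recall that $A^1G$ is the character group tensored with $\Z_{(p)}$.

Elementary abelian groups are $p$-groups, and $CH^*BE=S(E)$ for such a group $E$. A \emph{reflection} is a diagonalizable automorphism whose fixed space is a hyperplane. For a pair $(W,E)$ and $V\subset E$, the pointwise stabilizer of $V$ is $W_V$. A finite group is \emph{modular} if $p$ divides its order.
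\end{blank}

\begin{blank}{\bf Organization of the paper.}
Section 1 collects what we need on localization. Section 2 studies central subgroups and treats large primes. In section 3 we construct the Weyl group. Section 4 finds the subgroups of Lie type and rules out the factors (\ref{excluded}), and section 5 realizes all the others. An appendix contains the argument on reflection groups over $\F_p$.
\end{blank}

\section{Localization and centralizers}

\begin{blank}{\bf Known results.}\label{known}
We use the following three theorems.
\begin{enumerate}
\item[(a)] The kernel of $q_G$ consists of nilpotent elements, and each element of the target has a $p^n$-th power in the image, for some $n$. This is due to Yagita for finite groups, and to Hemminger \cite{He} in general.
\item[(b)] Let $V$ be elementary abelian and let $T_V$ be Lannes's functor, which is exact. There is a natural isomorphism of algebras
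$$T_V(CH^*BG)\cong\prod_\rho CH^*BC_G(\rho),$$
where $\rho$ runs over the conjugacy classes of homomorphisms $V\to G$ \cite{He}.
\item[(c)] If $R$ is a finitely generated unstable polynomial algebra, so is each connected component of $T_VR$ \cite[Theorem 1.2]{DW}.
\end{enumerate}
Recall also that $G$ has finitely many conjugacy classes of elementary abelian subgroups $E$. Each $S(E)$ is a finite module over $CH^*BG$, as one sees from the Chern classes of a faithful representation.
\end{blank}

\begin{propo}\label{inherit}
Let $V\subset G$ be elementary abelian.
\begin{enumerate}
\item If $CH^*BG$ is reduced, so is $CH^*BC_G(V)$.
\item If $CH^*BG$ is a domain, the maximal elementary abelian subgroups of $G$ are conjugate.
\item If $CH^*BG$ is polynomial, it is finitely generated, and $CH^*BC_G(V)$ is polynomial.
\end{enumerate}
\end{propo}

\begin{proof}
In all three cases $q_G$ is injective, so $CH^*BG$ embeds in a finite product of rings $S(E)$. Apply $T_V$ and use (b) for $G$ and for each $E$. We find that $CH^*BC_G(V)$ also embeds in such a product, which gives 1.

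Let $E$ be a maximal elementary abelian subgroup. Assign to each conjugate of $E$ the product of all its nonzero linear forms, and assign $0$ to the other elementary abelian subgroups. As in \cite[section 3]{Gu}, this defines an element of the inverse limit, and some power of it comes from $CH^*BG$. Two conjugacy classes of maximal subgroups would thus give two nonzero elements with zero product. This proves 2.

A polynomial ring which embeds in $S(E)$ has finitely many variables, so 3 follows from 2, (b) and (c).
\end{proof}

\begin{blank}{\bf Finite groups.}\label{finite}
Let $G$ be finite, with Sylow $p$-subgroup $P$. We record three facts.

First, $CH^*BG$ is the ring of stable elements in $CH^*BP$ \cite[appendix]{Gu}. Hence it is also the Chow ring of $G/O_{p'}(G)$.

Second, the transfer to an elementary abelian group $F$ from a proper subgroup is zero, because the restriction is onto. So for $F,H\subset G$ and $x\in CH^*BH$, the double coset formula reads
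\begin{equation}\label{coset}
\tr_H^G(x)|_F=\sum_{gH\in(G/H)^F}c_g^*(x),\qquad c_g(f)=g^{-1}fg .
\end{equation}

Third, let $E$ be maximal among the normal elementary abelian subgroups of $P$. Then $E$ is a maximal elementary abelian subgroup of $G$. Indeed, as $p$ is odd, $E$ contains all the elements of order $p$ of $C_P(E)$ \cite[III.12.1]{Hu}, and $C_P(E)$ is a Sylow subgroup of $C_G(E)$.
\end{blank}

\section{Central subgroups}

\begin{blank}{\bf Enlarging the centre.}\label{enlarge}
Let $Z\cong\mu_p$ be a central subgroup of a group $C$, and let $\tilde C$ be the central product of $C$ and $\Gm$ over $Z$. Then $C$ is the kernel of the character $\delta$ of $\tilde C$ which is $t\mapsto t^p$ on $\Gm$. Thus $BC$ is the complement of the zero section in a line bundle over $B\tilde C$, and the localization sequence gives
\begin{equation}\label{quot}
CH^*BC=A^*\tilde C/(p,d),\qquad d=c_1(\delta).
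\end{equation}
Write $A^*\Gm=\Z_{(p)}[y]$. If $x\in A^k\tilde C$ restricts to $ay^k$, let $\nu(x)$ be the $p$-adic valuation of $a$. For example $\nu(d)=1$.
\end{blank}

\begin{propo}\label{key}
Suppose that every character of $C$ is trivial on $Z$. Then for some $b\ge1$, the ring $CH^*BC$ has an indecomposable element in each of the degrees $jp^{b-1}$, $2\le j\le p-1$.
\end{propo}

\begin{proof}
The group $\tilde C$ has a representation on which $\Gm$ acts with weight one, and its top Chern class has $\nu=0$. Let $n$ be the least positive degree of a class with $\nu=0$, and choose $x\in A^n\tilde C$ restricting to $y^n$. The hypothesis says that $n>1$.

Multiplication $m:\tilde C\times\Gm\to\tilde C$ is a homomorphism, and $A^*(\tilde C\times\Gm)=A^*\tilde C[t]$. Write $m^*x=\sum_k x_kt^{n-k}$. This restricts to $(y+t)^n$ on $\Gm\times\Gm$, so $x_k$ restricts to $\binom nk y^k$. By minimality of $n$, the prime $p$ divides $\binom nk$ for $0<k<n$. Hence $n=p^b$ with $b\ge1$.

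Take $k=jp^{b-1}$ with $2\le j\le p-1$, so that $1<k<n$. Then $p$ divides $\binom nk$ exactly once, that is, $\nu(x_k)=1$. Suppose that the image of $x_k$ in $CH^*BC$ is decomposable. By (\ref{quot}),
$$x_k=px'+dx''+\sum_i u_iv_i,$$
where $x'$, $x''$, $u_i$ and $v_i$ have degrees strictly between $0$ and $n$. All these classes have $\nu\ge1$. Thus $\nu(x_k)\ge2$, a contradiction.
\end{proof}

\begin{coro}\label{count}
Let $V$ be a central elementary abelian subgroup of $C$. The image $I$ of $CH^*BC\to S(V)$ is generated in degrees which are powers of $p$. If $I\ne S(V)$, this map is not injective, and $CH^*BC$ needs at least $\dim V+p-2$ generators.
\end{coro}

\begin{proof}
The homomorphism $C\times V\to C$ shows that the coproduct of $S(V)$ maps $I$ into $I\otimes S(V)$. By cocommutativity $I$ is a Hopf subalgebra (compare \cite{BH}). A Hopf subalgebra of a connected, primitively generated Hopf algebra is primitively generated \cite{MM}. The primitives of $S(V)$ are the additive polynomials, which gives the first assertion. Since $S(V)$ is finite over $I$, the algebra $I$ has at least $\dim V$ independent indecomposables. So does $CH^*BC$, in degrees which are powers of $p$.

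If $I\ne S(V)$, then $I$ misses some linear form, so all the characters of $C$ vanish on some $Z\subset V$ of order $p$. The proposition provides $p-2$ further indecomposables, in distinct degrees which are not powers of $p$. In particular $CH^*BC$ is not isomorphic to $I$.
\end{proof}

\begin{propo}\label{torus}
Suppose that $CH^*BG$ is reduced. Let $E$ be a maximal elementary abelian subgroup, and put $C=C_G(E)$. Then $CH^*BC=S(E)$. If $G$ is finite, $C$ has a normal $p$-complement and an abelian Sylow $p$-subgroup $T$.
\end{propo}

\begin{proof}
Every element of order $p$ in $C$ lies in $E$. The ring $CH^*BC$ is reduced by \ref{inherit}, so it embeds in $S(E)$. By \ref{count} the embedding is onto. Thus the characters of $C$ separate the points of $E$, and $[C,C]$ has no element of order $p$. The last sentence follows.
\end{proof}

\begin{theom}\label{large}
Let $G$ be a finite group of $p$-rank $r$, with $p>2r+1$. The following are equivalent: $G$ is local; $CH^*BG$ is reduced; the Sylow $p$-subgroups of $G$ are abelian.
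\end{theom}

\begin{proof}
A group with abelian Sylow subgroups is local by Swan's lemma \cite[appendix]{Gu}, and a local group has a reduced Chow ring. Suppose now that $CH^*BG$ is reduced and that the Sylow subgroups are not abelian. We shall find a nonzero nilpotent class on a centralizer, contradicting \ref{inherit}.

\emph{The class.} Choose an elementary abelian subgroup $V$, maximal subject to $C=C_G(V)$ having a nonabelian Sylow subgroup $P$. Then $V$ is the $p$-torsion of the centre of $P$. Let $E$ be maximal among the normal elementary abelian subgroups of $P$. By \ref{finite} and \ref{torus}, applied to $C$, we have $E\ne V$. Pick $u\in E\setminus V$ with $[u,P]\subset V$. The group $A=C_P(u)$ is abelian by the choice of $V$, and $g\mapsto[u,g]$ embeds $P/A$ in $V$. So $P/A$ is elementary abelian of rank at most $r-1$.

Choose $Z\subset V\cap[P,P]$ of order $p$. Among the irreducible representations of $P$ which are nontrivial on $Z$, take one of the smallest dimension $p^b$. It is induced from a linear character $\lambda$ of a subgroup $H\supset A$ \cite[Theorem 6.22]{Is}. Thus $P/H\cong\F_p^b$ with $1\le b\le r-1$. Put $k=b+1<p$ and
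$$x=\tr_H^C\big(c_1(\lambda)^k\big)\in CH^kBC .$$

\emph{It is not zero.} Identify $Z$ with $\mu_p$ by means of $\lambda$, and form $\tilde H\subset\tilde P\subset\tilde C$ as in \ref{enlarge}. We claim that
\begin{equation}\label{val}
\nu(z)\ge\min(j,b)\qquad\text{for all } z\in A^j\tilde P,\ j<p .
\end{equation}
The group $A^j\tilde P$ is spanned by Chern classes \cite[Corollary 3.2]{To1}, hence by products of Chern classes of irreducible representations. If such a representation has dimension $N$ and weight $w$ on $\Gm$, its class $c_i$ restricts to $\binom Ni w^iy^i$. When $p$ divides $w$, this gives $\nu(c_i)\ge i$. Otherwise $p^b$ divides $N$, and $\nu(c_i)\ge b$ for $0<i<p$. The claim follows.

Extending $\lambda$ to $\tilde H$ with weight one, we lift $x$ to a transfer $\tilde x\in A^k\tilde C$ which restricts to $[C:H]\,y^k$. So $\nu(\tilde x)=b$. If $x$ were zero, we would have $\tilde x=px'+dx''$, with $x'$ and $x''$ of degrees $b+1$ and $b$. Then (\ref{val}) would give $\nu(\tilde x)\ge b+1$.

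\emph{It is nilpotent.} By (\ref{coset}) and \ref{known}(a), it is enough to show that
\begin{equation}\label{sum}
\sum_{g\in P/H}(\lambda^g|_F)^k=0\quad\text{in } S(F)
\end{equation}
for each elementary abelian $F\subset H$. Let $f\in F$, and let $\bar f$ be its image in the $p$-torsion of $H/[H,H]$, which is a module over $\F_p[P/H]$. Let $J$ be the augmentation ideal. The submodule $J\bar f$ lies in the image of $A$, so it has dimension at most $r$. Hence $J^{r+1}\bar f=0$.

Write $g=g_1^{t_1}\cdots g_b^{t_b}$ in a basis of $P/H$, and expand $g_i^{t_i}=\sum_{j<p}\binom{t_i}{j}(g_i-1)^j$. We see that $\lambda^g|_F$ is a polynomial function of $t\in\F_p^b$ of degree at most $r$. The summand in (\ref{sum}) therefore has degree at most $r(b+1)\le 2rb<(p-1)b$ in $t$. A polynomial of degree less than $(p-1)b$ sums to zero over $\F_p^b$.
\end{proof}

\section{The Weyl group}

\begin{blank}{\bf The identity component.}\label{identity}
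Let $T_0$ be a maximal torus of $G^0$. Let $E$ be a maximal elementary abelian subgroup of $G$ containing the $p$-torsion $T_0[p]$, and put
$$C=C_G(E),\qquad W=N_G(E)/C .$$
A root takes the value $2$ on its coroot, so it is nontrivial on $T_0[p]$. Thus $T_0$ is the identity component of $C_G(T_0[p])$. This centralizer acts on the lattice of $T_0$ through a finite group which is trivial mod $p$, hence trivial by Minkowski's lemma. In particular $C$ centralizes $T_0$. It follows that $C^0=T_0$, and that $C$ normalizes every root subgroup of $G^0$.
\end{blank}

\begin{theom}\label{normal}
Suppose that $CH^*BG$ is a normal domain. Then every elementary abelian subgroup is conjugate to a subgroup of $E$, the group $G$ is local, and
$$CH^*BG=S(E)^W .$$
If $G$ is finite, this ring is $(CH^*BT)^W$, with $T$ as in \ref{torus}.
\end{theom}

\begin{proof}
Put $R=CH^*BG$ and $S=S(E)$. By \ref{inherit} we have $R\subset\varprojlim CH^*BF\subset S^W$, and $S$ is finite over $R$. As $R$ is normal, it suffices to show that $R$ and $S^W$ have the same field of fractions.

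Let $U$ be the unipotent radical of a Borel subgroup of $G^0$ containing $T_0$, and put $H=UC$. The variety $G/H$ is projective, and $CH^*BH=CH^*BC=S$ by \ref{torus}. So there is a push-forward $\pi_*:S\to R$.

Finite subgroups of $H$ are conjugate into $C$, and $N_H(E)=C$. The fixed points of $E$ on $G/H$ are therefore the points $wH$, for $w\in W$. Let $e\in S$ be the Euler class of the tangent space at the point $H$. It is nonzero by \ref{identity}. The localization formula in equivariant cohomology, which for finite $G$ is (\ref{coset}), gives
$$\pi_*(f)=\sum_{w\in W}w(f/e).$$
This map is $S^W$-linear, and it is not zero because distinct automorphisms of a field are linearly independent. Hence $R$ contains a nonzero ideal of $S^W$, and the fields of fractions agree.
\end{proof}

\begin{theom}\label{weyl}
Suppose that $CH^*BG$ is polynomial.
\begin{enumerate}
\item For each $V\subset E$, the ring $CH^*BC_G(V)=S(E)^{W_V}$ is polynomial.
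\item Each $w\in W$ of order $p$ satisfies $\rk(w-1)\ge p-2$.
\item If $p\ge5$, all the pairs $(W_V,E)$ are admissible. In particular $CH^*BG$ is the cohomology ring of a space.
\end{enumerate}
\end{theom}

\begin{proof}
The first point combines \ref{inherit} and \ref{normal}.

For the second, take $V=E^w$. Since $w-1$ is nilpotent and nonzero, $V$ meets $(w-1)E$ nontrivially. As $w$ is induced by an element of $C_G(V)$, every character of $C_G(V)$ vanishes on $(w-1)E$. So the restriction $CH^*BC_G(V)\to S(V)$ is not onto. Its source has $\dim E$ generators, and \ref{count} gives $\dim E\ge\dim V+p-2$.

The third point follows from the first two and proposition \ref{lift} in the appendix.
\end{proof}

\section{Recognition of Chevalley groups}

\begin{blank}{\bf The modular factors.}\label{factors}
In this section $p\ge5$ and $CH^*BG$ is polynomial. The group $W$ is a direct product of irreducible reflection groups $W_i$. Each $W_i$ acts faithfully on one composition factor $D_i$ of $E$, and trivially on the others. It is also the pointwise stabilizer of $E^{W_i}$. Indeed that stabilizer is generated by reflections, and a reflection $s$ from another factor moves the line $(s-1)E\subset E^{W_i}$.

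A modular factor is one of $S_n$ or $G(m,r,n)$ with $n\ge p$, $W(E_6)$, $W(E_7)$, $W(E_8)$, $G_{29}$, $G_{31}$ or $G_{34}$. Each of these contains $S_p$. Each has a normal subgroup of order prime to $p$ with an almost simple quotient, whose socle has index prime to $p$. The socles are respectively $A_n$, $A_n$, $U_4(2)$, $Sp_6(2)$, $\Omega_8^+(2)$, $A_5$, $A_6$ and $U_4(3)$.

It follows that every modular normal subgroup of $W_i$ has index prime to $p$. The smallest one, which we call $W_i^\circ$, is therefore perfect. Moreover $O_p(W)=1$.
\end{blank}

\begin{lemm}\label{two}
Let $G$ be finite.
\begin{enumerate}
\item For each elementary abelian subgroup $V$, the group $O_p(C_G(V))$ is abelian, and it commutes with all the elements of order $p$ in $C_G(V)$.
\item Each modular $W_i$ has an element of order $p$ which lifts to an element of order $p$ in $N_G(E)$.
\end{enumerate}
\end{lemm}

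\begin{proof}
For 1, replace $G$ by $C_G(V)$. By \ref{finite}, $E$ is normal in some Sylow subgroup. So $O_p(G)$ normalizes $E$, and its image in $W$ lies in $O_p(W)=1$. Thus $O_p(G)\subset C$ is abelian by \ref{torus}. Being normal, it centralizes all the conjugates of $E$.

For 2, choose $W_V\subset W_i$ minimal among the modular pointwise stabilizers. It is admissible, so it contains $S_p$. Hence it contains an element $w$ of order $p$ and an involution $t$ inverting $w$. By minimality $W_{E^w}=W_V$, so $t$ fixes $E^w$ pointwise.

Now $N_G(E)/O_{p'}(C)$ is an extension of $W$ by the abelian group $T$, whose $p$-torsion is $E$. The involution $t$ is trivial on the $p$-torsion of $T^w$, hence on $T^w$. The group $H^2(\langle w\rangle,T)$ is a quotient of $H^2(\langle w\rangle,\Z)\otimes T^w$, so $t$ acts on it by $-1$. The class of the extension is $t$-invariant, so it vanishes on $\langle w\rangle$. Thus $w$ lifts with order $p$ modulo $O_{p'}(C)$, and therefore in $N_G(E)$.
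\end{proof}

Recall that a \emph{component} of a finite group is a subnormal quasi-simple subgroup, and that distinct components commute.

\begin{theom}\label{recognition}
Let $G$ be finite with $O_{p'}(G)=1$. For each modular factor $W_i$ there is a component $K_i$, of Lie type in characteristic different from $p$ and normalized by $N_G(E)$, such that the image of $N_{K_i}(E)$ in $W$ contains $W_i^\circ$. The product of $T$ and of these components has index prime to $p$ in $G$.
\end{theom}

\begin{proof}
Let $Q=O_p(G)$, and let $M$ be the product of the components. Then $QM$ is the generalized Fitting subgroup, so $C_G(QM)\subset Q$. Let $G_1$ be the subgroup generated by the elements of order $p$. For a subgroup $X$, write $\bar X$ for the image of $N_X(E)$ in $W$.

\emph{Step 1: $\bar M$ contains $W_i^\circ$.} A finite group whose elements of order $p$ are central has a normal $p$-complement \cite[IV.5.5]{Hu}. So each component has a noncentral element of order $p$, and $M\subset G_1$. Choose such an element in each component. Together they generate an elementary abelian group, which is conjugate into $E$. Hence $E$ contains a noncentral element of every component.

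An element of $G$ which commutes with a noncentral element of a component normalizes that component. Thus $E$, and then $G_1$, normalizes all the components. Also $G_1$ centralizes $Q$ by \ref{two}. The kernel of the map from $G_1$ to the product of the outer automorphism groups of the components therefore lies in $QM$. These outer automorphism groups are solvable, so $G_1/M$ is solvable, and so is $\bar G_1/\bar M$.

By \ref{two}, the normal subgroup $\bar G_1\cap W_i$ of $W_i$ is modular, so it contains $W_i^\circ$. As $W_i^\circ$ is perfect, it lies in $\bar M$.

\emph{Step 2: choice of the component.} Let $P$ be a Sylow subgroup normalizing $E$. The group $P\cap M$ is the product of its intersections with the components, and it maps onto a Sylow subgroup of $\bar M$. So there is a component $K$ such that some $x\in P\cap K$ acts nontrivially on $D_i$.

Since $E$ normalizes $K$, we have $[E,x]\subset E\cap K$. By \ref{weyl}, $E\cap K$ has rank at least $3$. The centre of $K$ is a $p$-group, and it is cyclic, like the $p$-part of the Schur multiplier of any simple group for $p\ge5$. Hence an element of $N_G(E)$ inducing a reflection or the identity fixes a noncentral element of $K$, and so normalizes $K$. Thus $N_G(E)$ normalizes $K$, and $\bar K$ is normal in $W$.

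The projection of $\bar K$ to $W_i$ is modular and normal, so it contains $W_i^\circ$. Therefore $\bar K\supset[\bar K,W_i]\supset W_i^\circ$. In particular $E\cap K$ contains $[E,W_i^\circ]$, which has $D_i$ as a composition factor. So $P\cap K$ is not abelian.

\emph{Step 3: identification.} Let $z\in K$ have order $p$. The group $O_p(C_K(z))$ is subnormal in $C_G(z)$, so it lies in $O_p(C_G(z))$. By \ref{two} it is abelian, and it commutes with the elements of order $p$ in $C_K(z)$. We compare this with the known simple groups having nonabelian Sylow $p$-subgroups \cite{GLS}. In the three cases below the Schur multiplier has order prime to $p$, so $K$ would be simple.

If $K$ is alternating, its degree is at least $p^2$. Take for $z$ a product of $p$ disjoint $p$-cycles. Then $C_K(z)$ contains $\Z/p\wr\Z/p$, with base group inside $O_p(C_K(z))$, a contradiction.

If $K$ is of Lie type in characteristic $p$, it is not of type $A_1$. For a long root element $z$, the group $O_p(C_K(z))$ is the nonabelian unipotent radical of a parabolic subgroup.

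If $K$ is sporadic, then $O_p(C_K(z))$ is extraspecial for $z$ central in a Sylow subgroup \cite[section 5.3]{GLS}.

So $K_i=K$ is of Lie type in another characteristic. For the last assertion, the product in question contains a Sylow subgroup of $C$. Its intersection with $N_G(E)$ maps onto a subgroup of index prime to $p$ in $W$, and $N_G(E)$ contains $P$.
\end{proof}

\begin{blank}{\bf Relative Weyl groups.}\label{relative}
We need some Sylow theory for groups of Lie type (\cite{BM}, \cite[section 4.10]{GLS}, and the tables in \cite{BMM}). Let $K$ be quasi-simple of Lie type in characteristic different from $p\ge5$, with a nonabelian Sylow $p$-subgroup $P_K$. Then $P_K$ has a normal elementary abelian subgroup $F$, the $p$-torsion of a Sylow torus, which contains all the elements of order $p$ of $C_{P_K}(F)$. The automorphisms of $F$ induced by $N_K(F)$ form a modular reflection group, the relative Weyl group of the torus. It is an ordinary Weyl group, or $G(m,1,n)$, or $G(m,2,n)$, or $G_{31}$.
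\end{blank}

\begin{propo}\label{none}
For any group $G$ with a polynomial Chow ring, $(W,E)$ has none of the factors (\ref{excluded}).
\end{propo}

\begin{proof}
Suppose that $(W_1,D)$ is such a factor. Replace $G$ by $C_G(E^{W_1})$. Now $W=W_1$, $E=D\oplus E^W$, and $E^W$ is central in $G$.

\emph{Reduction to a finite group.} By \ref{identity}, $W$ acts on the lattice of $T_0$, so the Brauer character of $T_0[p]$ is rational. That of $D$ is not. To see this, consider $\operatorname{diag}(\zeta,\zeta,\zeta^{-2},1,\dots,1)$ in $G(m,r,n)$, with $\zeta$ of order $m$, or the scalars in $G_{29}$ and $G_{34}$. So the submodule $T_0[p]$ lies in $E^W$, and it is central in $G$. By \ref{identity} again, $G^0=T_0$ is central.

Then $[G,G]$ is finite by Schur's theorem, and $G/[G,G]$ is diagonalizable. Let $G'$ be the preimage of its $N$-torsion, where $N=p\,|G/G^0|$. This is a finite normal subgroup containing $E$, and $G/G'$ is a torus. As in (\ref{quot}), $CH^*BG'$ is the quotient of $CH^*BG$ by the first Chern classes of the characters of $G/G'$. These vanish on $E$, hence in $CH^*BG$. So we may assume that $G$ is finite, and then that $O_{p'}(G)=1$.

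\emph{The finite case.} Let $K$ and $P$ be as in the proof of \ref{recognition}, so that $D\subset E\cap K$. Let $F\subset P\cap K$ be as in \ref{relative}. The abelian groups $D$ and $F$ normalize each other, so $(x-1)^2=0$ on $D$ for all $x\in F$.

No element of order $p$ in $W$ has this property. In $G(m,r,n)$ such an element has a Jordan block of size $p$. In the other two cases $\dim D=p-1$, and there is a single block by \ref{weyl}. Therefore $F$ centralizes $E$, so $F\subset E$, and $F=E\cap K$ by \ref{relative}.

Let $W'$ be the relative Weyl group, acting on $F$. By \ref{inherit} applied to $C_G(F)$, each automorphism of $F$ induced by $G$ is induced by $N_G(E)$. Since $N_G(E)$ normalizes $K$, the group $W'$ is a modular normal reflection subgroup of $W$.

The reflections of $G_{29}$ form one conjugacy class, and so do those of $G_{34}$. In these cases $W'=W$. In $G(m,r,n)$, the group $W'$ contains a non-diagonal reflection, hence all of them, so $W'=G(m,r',n)$ with $r'\ge r\ge3$. None of these groups appears in \ref{relative}.
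\end{proof}

\section{Chevalley groups: realization}

\begin{blank}{\bf Products.}\label{products}
Say that $G$ has the \emph{K\"unneth property} if $CH^*BG\otimes CH^*BH\to CH^*B(G\times H)$ is onto for all $H$. Finite abelian groups and products of iterated wreath products of cyclic $p$-groups with $\Z/p$ have it \cite{To1}. By transfer, so does any finite group whose Sylow subgroup has it. If in addition $CH^*BG=S(E)^W$ and $CH^*BH=S(E')^{W'}$, the map is an isomorphism, as restriction to $E\times E'$ shows.

The factors of kind 1 in \ref{list} can be gathered into a single connected group $K$ without $p$-torsion. For this group $CH^*BK=H^*BK=S(E)^W$ (\cite[Theorem 1.3]{To2}, \cite[2.11]{DMW}). It remains to realize each other factor by a finite group with the K\"unneth property. When $W$ has order prime to $p$, the group $E\rtimes W$ will do.
\end{blank}

\begin{lemm}\label{criterion}
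Let $G$ be a finite group having a local subgroup $H$ of index prime to $p$. Suppose that every elementary abelian subgroup is conjugate into an elementary abelian subgroup $E$, and that $E$ is the only one of its rank in a Sylow subgroup. Then $CH^*BG=S(E)^W$, where $W=N_G(E)/C_G(E)$.
\end{lemm}

\begin{proof}
The ring $CH^*BG\subset CH^*BH$ is reduced, so $q_G$ is injective. An element $\alpha$ of the inverse limit for $G$ restricts to one for $H$, which comes from some $x\in CH^*BH$. By (\ref{coset}), $q_G(\tr_H^Gx)=[G:H]\,\alpha$. So $G$ is local.

If $F$ and $g^{-1}Fg$ lie in $E$, then $E$ and $gEg^{-1}$ lie in $C_G(F)$. They are conjugate there, by Sylow's theorem and the uniqueness of $E$. Thus $W$ controls fusion in $E$, and the inverse limit is $S(E)^W$.
\end{proof}

\begin{blank}{\bf The classical groups.}\label{classical}
Let $m$ divide $p-1$, and choose an odd prime $q$ of order $m$ modulo $p$. Let $\mu$ be the Sylow $p$-subgroup of $\F_{q^m}^\times$. The wreath product $\mu\wr S_n$ acts on $\F_{q^m}^n$, and it has index prime to $p$ in $GL_{mn}(\F_q)$. It contains, with index prime to $p$, a product of iterated wreath products of $\mu$ with $S_p$. Such a product is local by \cite[section 2]{Gu}. The subgroup $E=\mu_p^n$ is the only elementary abelian subgroup of rank $n$ in $\mu\wr S_n$.

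Every nontrivial irreducible representation of an elementary abelian group over $\F_q$ is $\F_{q^m}$, with the action given by a character. So all the elementary abelian subgroups of $GL_{mn}(\F_q)$ are conjugate into $E$. The permutations and the Frobenius maps of the factors generate $W=G(m,1,n)$. By the lemma, $GL_{mn}(\F_q)$ realizes this group; compare \cite{Gu2}.

Now let $m$ be even, so that $p$ divides $q^{m/2}+1$. Give $\F_{q^m}^n$ the quadratic form $\operatorname{Tr}\sum x_i\bar x_i$, where $\bar x=x^{q^{m/2}}$ and the trace is taken from $\F_{q^{m/2}}$ to $\F_q$. Its special orthogonal group contains $\mu\wr S_n$. For an elementary abelian group of isometries, the nontrivial isotypic components are mutually orthogonal hermitian spaces over $\F_{q^m}$, so they have orthonormal bases. By Witt's theorem the group is conjugate into $E$ under an isometry.

The Frobenius map of one factor is an isometry. It permutes a normal basis cyclically, so its determinant is $-1$. The permutations of the factors, and the isometries centralizing $E$, have determinant $1$. Hence the conjugation can be done in the special orthogonal group, and there $W=G(m,2,n)$. By the lemma, this group is realized too.
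\end{blank}

The last factor, $G_{31}$, requires one computation.

\begin{lemm}\label{slp}
Let $E\subset SL_p(\C)$ be the group of diagonal matrices of order dividing $p$. Let $\sigma$ be the cyclic permutation matrix, and put $P=E\rtimes\langle\sigma\rangle$. Then $P$ has the K\"unneth property, and $CH^*BP$ is reduced.
\end{lemm}

\begin{proof}
Let $c\in CH^pBP$ be the top Chern class of $\C^p$, and let $X=\Gm^p\subset\C^p$. The proper nonzero coordinate subspaces are permuted freely by $\sigma$. So the kernel of the surjection $CH^*BP\to CH^*_PX$ is spanned by multiples of $c$ and by transfers from $E$.

The functions $t=\prod x_i$ and $u_i=x_i^p/t$ identify $X/E$ with $\Gm\times Y$, where $Y=\{\prod u_i=1\}$. The map $[x]\mapsto(x_i/x_{i+1})$ identifies the open torus of $\mathbb P^{p-1}$ with $Y$, compatibly with $\sigma$. Thus $CH^*_PX=CH^*_{\langle\sigma\rangle}Y$ is a quotient of
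$$CH^*_{\langle\sigma\rangle}\mathbb P^{p-1}=\F_p[v,h]/(h^p-v^{p-1}h).$$
This ring is reduced, and it is detected on the $p$ fixed points of $\sigma$. These points lie in $Y$, so the ring is equal to $CH^*_PX$. The same stratification for $P\times H$ gives the K\"unneth property, by induction on the degree.

Suppose that $x\in CH^kBP$ is a nonzero nilpotent element, with $k$ minimal. It vanishes on $X$, so $x=\tr_E^P(f)+cx'$. We claim that $\tr_E^P(f)$ is a multiple of $c$. Write $S=S(E)=\F_p[y_1,\dots,y_p]/(e_1)$, where the $e_i$ are the elementary symmetric functions. If $k=1$, the claim holds because $\tr_E^P(y_i)=c_1(\C^p)=0$.

Let $k\ge2$, and put $M=\F_p[y_1,\dots,y_p]/(e_p)$. In positive degrees, $\sigma$ permutes freely the monomial basis of $M$. The exact sequence
$$0\to M^{k-1}\xrightarrow{\,e_1\,}M^k\to(S/e_pS)^k\to0$$
shows that $(S/e_pS)^k$ is a free $\F_p\langle\sigma\rangle$-module. Since $x|_E=0$, the norm of $f$ vanishes in this module. Hence $f\in(\sigma-1)S+e_pS$, and the claim follows from the projection formula.

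So $x=cx''$. Every maximal elementary abelian subgroup of $P$ contains the scalars $\mu_p$, so $c$ restricts nontrivially to it. Therefore $x''$ restricts to zero on all of them, and it is nilpotent. This contradicts the minimality of $k$.
\end{proof}

\begin{blank}{\bf The group $E_8(2)$.}\label{e8}
Let $p=5$, and let $H=SU_5(4)\subset SL_5(\F_{16})$. Its Sylow $5$-subgroup is the group $P$ of \ref{slp}, of order $5^5$, so $CH^*BH$ is reduced. An elementary abelian subgroup of $H$ is diagonal in some orthonormal basis, so it is conjugate into $E$. The inverse limit for $H$ is thus contained in $S(E)^{S_5}=H^*BSL_5(\C)=\F_5[e_2,\dots,e_5]$. The Chern classes of the Brauer lift of the natural module restrict to the $e_i$. Hence $H$ is local.

The group $G=E_8(2)$ contains $H$ \cite{LSS}, and its Sylow $5$-subgroups also have order $5^5$. The subgroup $E$ is the only elementary abelian subgroup of rank $4$ in $P$. It is a torus of order $(2^2+1)^4$, whose relative Weyl group is $G_{31}$ \cite{BMM}. Lemma \ref{criterion} gives
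$$CH^*BE_8(2)=S(E)^{G_{31}} .$$
\end{blank}

\begin{blank}{\bf Summary.}
The theorem of \ref{list} is now proved. A polynomial Chow ring is $S(E)^W$ by \ref{normal}, the pair $(W,E)$ is admissible by \ref{weyl}, and it has none of the factors (\ref{excluded}) by \ref{none}. Conversely every such pair is realized, by \ref{products}, \ref{classical} and \ref{e8}.

The unstable algebra $S(E)^W$ determines the pair $(W,E)$ \cite{AW}. So the admissible pairs which do have one of the factors (\ref{excluded}) give polynomial cohomology rings which are not the Chow ring of any classifying space.
\end{blank}

\appendix

\section{Reflection groups over $\F_p$}

\begin{blank}{\bf The irreducible groups.}\label{classif}
The finite irreducible groups generated by reflections in odd characteristic were classified by Wagner \cite{Wa} and by Zalesskii and Serezhkin \cite{ZS}; there is a summary in \cite{KM}. Over the prime field, with $p\ge5$, the result reads as follows. Let $\Gamma\subset GL(D)$ be modular, absolutely irreducible, and generated by reflections. Then one of the following holds.
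\begin{enumerate}
\item[(i)] $\Gamma\supset SL(D)$; or $\dim D\ge3$ and $\Omega(D)\subset\Gamma\subset O(D)$ for some nondegenerate quadratic form.
\item[(ii)] $\Gamma=S_n$ with $p\mid n$, and $D$ is the composition factor of dimension $n-2$ of the permutation module.
\item[(iii)] $\Gamma$ is the reduction mod $p$ of one of the following groups: $S_n$, with $n>p$ and $p\nmid n$; $G(m,r,n)$, with $m>1$ dividing $p-1$ and $n\ge p$; for $p=5$, one of $W(E_6)$, $W(E_7)$, $W(E_8)$, $G_{29}$, $G_{31}$; for $p=7$, one of $W(E_7)$, $W(E_8)$, $G_{34}$.
\end{enumerate}
The reductions of $G_{23}$ and $G_{30}$ at $5$, and of $G_{24}$ at $7$, fall under (i). In characteristic $5$, the groups $G_{27}$, $G_{32}$, $G_{33}$, $G_{34}$ and $2\times3A_7$ need the field $\F_{25}$.
\end{blank}

\begin{propo}\label{lift}
Let $p\ge5$. Let $(W,E)$ be a pair such that $S(E)^{W_V}$ is polynomial for all $V\subset E$, and such that $\rk(w-1)\ge3$ for all $w\in W$ of order $p$. Then $(W,E)$ is admissible.
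\end{propo}

\begin{proof}
By Serre's theorem \cite{Se}, a group with polynomial invariants is generated by elements fixing a hyperplane. As $W$ has no transvections, each $W_V$ is generated by reflections. Two reflections fix a subspace of codimension at most $2$, so
\begin{equation}\label{pairs}
\text{any two reflections of $W$ generate a group of order prime to $p$.}
\end{equation}

\emph{Step 1: the irreducible factors.} Write a reflection as $s(x)=x-\alpha_s(x)r_s$, and call $r_s$ its root. Suppose that $\alpha_t(r_s)=0$. The line through $r_s$ is then stable under $\langle s,t\rangle$. By (\ref{pairs}) it has a stable complement, which can only be $\ker\alpha_s$, and which contains $r_t$. So the relation $\alpha_t(r_s)\ne0$ is symmetric, and it defines a graph on the set of reflections.

Let $\Sigma_i$ be the connected components of this graph. Let $W_i=\langle\Sigma_i\rangle$, and let $E_i$ be the span of the corresponding roots. For $j\ne i$, the group $W_j$ commutes with $W_i$ and fixes $E_i$. In particular $\Sigma_i$ is stable under conjugation. A $W_i$-stable subspace of $E_i$ which is not fixed pointwise contains one root, hence all of them. This remains true over any extension of $\F_p$, so $D_i=E_i/E_i^{W_i}$ is absolutely irreducible.

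Let $\Gamma_i$ and $U_i$ be the image and the kernel of $W_i\to GL(D_i)$. The other composition factors of $E$ are trivial for $W_i$, so $U_i$ is a $p$-group. For $u\in U_i$ and $s\in\Sigma_i$, the element $(usu^{-1})s^{-1}$ lies in $U_i$, so it is trivial by (\ref{pairs}). Thus $U_i$ is central in $W_i$. Note also that $H^1(W_i,\F_p)=0$, because $W_i$ is generated by elements of order prime to $p$.

Suppose that
\begin{equation}\label{h1}
H^1(\Gamma_i,D_i)=H^1(\Gamma_i,D_i^*)=0 .
\end{equation}
As $U_i$ is central, inflation and restriction give the same vanishing for $W_i$. Hence $E=D_i\oplus E^{W_i}$ and $U_i=1$, and $(\Gamma_i,D_i)$ is a direct factor of $(W,E)$. This disposes of the groups $\Gamma_i$ of order prime to $p$. We go through \ref{classif} for the others.

\emph{Step 2: case (iii).} Here (\ref{h1}) holds. For $S_n$, the module is self-dual and a summand of the permutation module, so Shapiro's lemma applies. For $W(E_6)$, restrict to $W(D_5)$, which has index $27$. Its normal $2$-subgroup splits $D_i$ into a trivial line and a part without fixed vectors. Each remaining group has a normal subgroup of order prime to $p$ without fixed vectors.

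The group $W(E_8)$ does not occur for $p=5$, since one of its pointwise stabilizers is not generated by reflections \cite{DW}. All the other groups in (iii) are admissible.

\emph{Step 3: case (i).} Let $s\in\Sigma_i$, with root $r\in D_i$. If $\Gamma_i\supset SL(D_i)$, some $g\in\Gamma_i$ fixes $r$ and moves the hyperplane of $s$. Then $gsg^{-1}s^{-1}$ is a transvection of $D_i$, against (\ref{pairs}).

If $\Gamma_i$ is orthogonal and $\dim D_i\ge4$, there is a nonzero isotropic vector $e$ orthogonal to $r$. The vectors $r$ and $r+e$ are conjugate under $\Omega(D_i)$. The product of the corresponding reflections is a nontrivial unipotent element, again against (\ref{pairs}).

If $\Gamma_i$ is orthogonal and $\dim D_i=3$, its elements $w$ of order $p$ have $\rk(w-1)=2$ on $D_i$. So (\ref{h1}) must fail. Now $\Omega_3(p)=PSL_2(\F_p)$ acts on $D_i$ by the symmetric square. The first cohomology of its Sylow subgroup with these coefficients is a line, of weight $\pm4$ for the diagonal torus of $SL_2$. Hence $p=5$. Moreover $-1\notin\Gamma_i$, since $-1$ would also force (\ref{h1}). The only possibility inside $O_3(5)=\{\pm1\}\times S_5$ is the group $S_5$ of case (ii).

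\emph{Step 4: case (ii).} After splitting off the factors already found, we may assume that $\Gamma_i=S_{n_i}$ with $p\mid n_i$ for all $i$. Central extensions of $S_n$ by a $p$-group split, and $H^1(W_i,\F_p)=0$, so $U_i=1$. Thus $W=\prod S_{n_i}$, and its reflections are the transpositions.

The roots of the adjacent transpositions can be scaled so that the numbers $\alpha_s(r_t)$ form Cartan matrices of type $A$. This gives an equivariant map
$$\phi:\bigoplus_iQ_i\to E,\qquad Q_i=\Big\{x\in\F_p^{n_i}:\sum_j x_j=0\Big\},$$
which sends roots to roots. We claim that $\phi$ is injective; the argument extends an example in \cite{DW}.

The kernel contains no root, so it is fixed by $W$. Its elements are therefore of the form $\sum c_iz_i$, with $z_i=(1,\dots,1)\in Q_i$. Take a nonzero one. Put $e_i=(0,1,\dots,p-1,0,1,\dots,p-1,\dots)\in Q_i$, and choose $w_i\in S_{n_i}$ with $w_ie_i=e_i+z_i$. Then $w=\prod w_i$ fixes $e=\phi(\sum c_ie_i)$. Pick $i$ with $c_i\ne0$. A transposition in $S_{n_i}$ fixes $e$ only if it fixes $e_i$. So $w$, which moves $e_i$, is not a product of reflections fixing $e$. This is impossible, and the claim follows.

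The simple roots are thus part of a basis of $E$. Let $L$ be the free abelian group on this basis. Lift each simple $\alpha_s$ to $L$, giving it the Cartan integers as values on the simple roots. We obtain the root datum of a connected reductive group with derived group $\prod SL_{n_i}$, whose Weyl group acting on $L/pL$ is $(W,E)$. Such a group has no torsion, so $(W,E)$ is admissible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AW} J.~F. Adams and C.~W. Wilkerson, \emph{Finite $H$-spaces and algebras over the Steenrod algebra}, Ann. of Math. 111 (1980).

\bibitem{AG} K.~K.~S. Andersen and J. Grodal, \emph{The Steenrod problem of realizing polynomial cohomology rings}, J. Topol. 1 (2008).

\bibitem{Br} D. Brokemper, \emph{On the Chow ring of the classifying space of some Chevalley groups}, preprint, 2016.

\bibitem{BH} C. Broto and H.-W. Henn, \emph{Some remarks on central elementary abelian $p$-subgroups and cohomology of classifying spaces}, Quart. J. Math. 44 (1993).

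\bibitem{BMo} C. Broto and J.~M. M{\o}ller, \emph{Chevalley $p$-local finite groups}, Algebr. Geom. Topol. 7 (2007).

\bibitem{BM} M. Brou\'e and G. Malle, \emph{Th\'eor\`emes de Sylow g\'en\'eriques pour les groupes r\'eductifs sur les corps finis}, Math. Ann. 292 (1992).

\bibitem{BMM} M. Brou\'e, G. Malle and J. Michel, \emph{Generic blocks of finite reductive groups}, Ast\'erisque 212 (1993).

\bibitem{DMW} W.~G. Dwyer, H.~R. Miller and C.~W. Wilkerson, \emph{Homotopical uniqueness of classifying spaces}, Topology 31 (1992).

\bibitem{DW} W.~G. Dwyer and C.~W. Wilkerson, \emph{K\"ahler differentials, the $T$-functor, and a theorem of Steinberg}, Trans. Amer. Math. Soc. 350 (1998).

\bibitem{GLS} D. Gorenstein, R. Lyons and R. Solomon, \emph{The classification of the finite simple groups, Number 3}, Amer. Math. Soc., 1998.

\bibitem{Gu2} P. Guillot, \emph{Chow rings and cobordism of some Chevalley groups}, arXiv:math/0403413.

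\bibitem{Gu} P. Guillot, \emph{Steenrod operations on the Chow ring of a classifying space}, arXiv:math/0403415.

\bibitem{He} D. Hemminger, \emph{Lannes's $T$-functor and equivariant Chow rings}, Algebr. Geom. Topol. 21 (2021); arXiv:1911.03033.

\bibitem{Hu} B. Huppert, \emph{Endliche Gruppen I}, Springer, 1967.

\bibitem{Is} I.~M. Isaacs, \emph{Character theory of finite groups}, Academic Press, 1976.

\bibitem{KM} G. Kemper and G. Malle, \emph{The finite irreducible linear groups with polynomial ring of invariants}, Transform. Groups 2 (1997).

\bibitem{LSS} M.~W. Liebeck, J. Saxl and G.~M. Seitz, \emph{Subgroups of maximal rank in finite exceptional groups of Lie type}, Proc. London Math. Soc. 65 (1992).

\bibitem{MM} J.~W. Milnor and J.~C. Moore, \emph{On the structure of Hopf algebras}, Ann. of Math. 81 (1965).

\bibitem{No} D. Notbohm, \emph{Spaces with polynomial mod-$p$ cohomology}, Math. Proc. Cambridge Philos. Soc. 126 (1999).

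\bibitem{Ru} A. Ruiz, \emph{Exotic normal fusion subsystems of general linear groups}, J. London Math. Soc. 76 (2007).

\bibitem{Se} J.-P. Serre, \emph{Groupes finis d'automorphismes d'anneaux locaux r\'eguliers}, Colloque d'Alg\`ebre, Paris, 1967.

\bibitem{To1} B. Totaro, \emph{The Chow ring of a classifying space}, Proc. Sympos. Pure Math. 67 (1999).

\bibitem{To2} B. Totaro, \emph{The torsion index of the spin groups}, Duke Math. J. 129 (2005).

\bibitem{To3} B. Totaro, \emph{Group cohomology and algebraic cycles}, Cambridge University Press, 2014.

\bibitem{Wa} A. Wagner, \emph{Collineation groups generated by homologies of order greater than 2}, Geom. Dedicata 7 (1978); \emph{Determination of the finite primitive reflection groups over an arbitrary field of characteristic not 2}, I--III, Geom. Dedicata 9 (1980) and 10 (1981).

\bibitem{ZS} A.~E. Zalesskii and V.~N. Serezhkin, \emph{Finite linear groups generated by reflections}, Math. USSR-Izv. 17 (1981).

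\end{thebibliography}

\end{document}
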